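# Dark Energy Effects on Black Holes: Exact Evaporation Rates and a Sharp Cooling Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark energy has been argued to cool black holes and to slow their evaporation. We examine both statements without expanding in its strength. For a Schwarzschild black hole surrounded by any mixture of components with state parameters $-1/3$, $-2/3$ and $-1$, we prove that the net photon luminosity decreases strictly with each component. The greybody factors are kept exactly, and the result holds in every multipole up to the Nariai limit. For charged and rotating black holes with any state parameter, we obtain the necessary and sufficient condition for cooling. It fails near extremality, where weak dark energy heats the black hole.

## 1 Introduction

The temperature of a black hole is fixed by its surface gravity [1]. The power that it loses also depends on the greybody factors, which give the fraction of each wave that crosses the surrounding potential barrier [2].

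Dark energy (DE) around a black hole is commonly modelled by the Kiselev metric [3], whose source is an anisotropic fluid with average state parameter $\omega_q$ [4]. Rotating versions are known [5, 6], and DE is known to enlarge the horizon [7]. Ma, Chen and Sun found that weak DE cools a Schwarzschild black hole [8]. Belhaj, El Balali, El Hadri, El Moumni and Sedra extended this to charged and rotating black holes, to first order in DE and for small charge and spin [9]. From the lower temperature they inferred a slower evaporation.

This inference is incomplete, because DE also lowers the barrier. Later analytic studies use a geometrical cross section [10] or a two-dimensional reduction [11]. Exact greybody factors have been included numerically [12, 13]. To our knowledge, it has not been proved which of the two effects wins.

The aim of this work is to establish the following two results.

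**(I)** At fixed mass, the exact net photon luminosity of each multipole of an uncharged static black hole is strictly decreasing in each of the DE components $\omega_q=-1/3,-2/3,-1$. This holds whenever a static region exists.

**(II)** Let $-1\le\omega_q<-1/3$, $s=\sqrt{M^2-a^2-Q^2}$ and $r_+=M+s$. At fixed $M,a,Q$, the Kerr–Newman temperature decreases with the DE strength over its whole range if and only if
$$
M\le s\left(\frac{2r_+^2}{r_+^2+a^2}-3\omega_q\right).\tag{1.1}
$$
Otherwise it first rises to a single maximum.

The proof of (I) uses the monodromy approach to black hole scattering [14, 15], together with monotonicity ideas of Hartman [16] and of Lorch and Szego [17]. The statements needed are derived below. We set $\hbar=c=k_B=G=1$.

Section 2 defines the luminosity and reduces it to a function of two variables. Section 3 proves (I), and section 4 proves (II). Section 5 discusses the results, and the last section lists open questions.

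## 2 Black hole radiation spectrum

### 2.1 Luminosity

Consider the metric
$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-c_0-\frac{2M}{r}-c_1r-c_2r^2 .\tag{2.1}
$$
The constants $c_0,c_1,c_2\ge0$ are the strengths of the components $\omega_q=-1/3,-2/3,-1$, and $c_2=\Lambda/3$. We assume that $f>0$ for some $r>0$. This remains true when $M$ or any $c_j$ is lowered.

Put $u=1/r$ and $U=f/r^2$. Both photon polarizations obey
$$
(U\psi')'+\left(\frac{\omega^2}{U}-l(l+1)\right)\psi=0,\qquad l\ge1 .\tag{2.2}
$$
In the tortoise coordinate $dr_*=-du/U$, this is a Schrödinger equation with potential $l(l+1)U$. Its transmission probability is the greybody factor $\Gamma$.

When each horizon radiates at its own temperature, the mass loss to photons is [12]
$$
-\frac{dM}{dt}=P=\sum_{l\ge1}P_l,\qquad P_l=\frac{2l+1}{\pi}\int_0^\infty\omega\,\Gamma\,(n_h-n_c)\,d\omega .\tag{2.3}
$$
Here $n_j=(e^{\beta_j\omega}-1)^{-1}$, and $\beta_j=4\pi/|U'(u_j)|$ is the inverse temperature of the event ($h$) or cosmological ($c$) horizon. If $c_1=c_2=0$, then $n_c=0$.

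### 2.2 Reduction to two variables

The function $U=-2Mu^3+(1-c_0)u^2-c_1u-c_2$ is a cubic. It has a local minimum at a point $u_m\ge0$, where $U(u_m)\le0$. Define
$$
A=\tfrac12U''(u_m)=\sqrt{(1-c_0)^2-6Mc_1},\qquad b=-\frac{4M^2U(u_m)}{A^3}.
$$
Then $0<A\le1$ and $0\le b<4/27$, and $b=4/27$ is the Nariai limit.

We substitute $u=u_m+Av/2M$ and measure $\omega$ in units of $A^2/2M$. Such a shift of $1/r$ is familiar from conformal gravity [18]. Equation (2.2) becomes
$$
(F\psi')'+\left(\frac{\omega^2}{F}-\lambda\right)\psi=0,\qquad F=v^2-v^3-b,\qquad\lambda=\frac{l(l+1)}{A}\ge2 .\tag{2.4}
$$
In these units $\beta_j=4\pi/|F'(v_j)|$, and
$$
P_l=\frac{(2l+1)A^4}{4\pi M^2}\,p(\lambda,b),\qquad p=\int_0^\infty\omega N\,d\omega,\qquad N=\Gamma\,(n_h-n_c).\tag{2.5}
$$

Since $U'(u_m)=0$, we have $\partial[-U(u_m)]/\partial c_j=u_m^{2-j}\ge0$. Raising $c_2$ therefore raises $b$ at fixed $A$. Raising $c_0$ or $c_1$ lowers $A$, raises $\lambda$, and does not lower $b$. Hence (I) follows from this statement:

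$(\star)$ *For real $\lambda\ge2$ and $0\le b<4/27$, the function $p$ is nonincreasing in $\lambda$ and strictly decreasing in $b$.*

## 3 Spectrum of the Schwarzschild black hole with DE

We take $b>0$ until the end of this section. Then $F$ has three simple zeros $v_0<0<v_c<v_h$. The identity $\sum_j1/F'(v_j)=0$ gives
$$
\beta_c=\beta_h+\beta_0 .\tag{3.1}
$$

### 3.1 Radiation spectrum

We first express $\Gamma$ through a problem on the half-line $v<v_0$. Put
$$
y=-v>y_0=-v_0,\qquad G(y)=y^3+y^2-b,\qquad x=\int_y^\infty\frac{dy}{G}\in(0,\infty).
$$
Equation (2.4) becomes $\psi_{xx}=(V-\omega^2)\psi$ with $V=\lambda G$. Let $\phi$ be the solution with $\phi\sim e^{i\omega x}$ as $x\to\infty$, and define
$$
m(x)=|\phi(x)|^2,\qquad S=\frac{\pi\lambda^2m(0)}{\omega}.\tag{3.2}
$$

We compute the trace of one monodromy matrix in two ways. Write $\alpha_j=\beta_j\omega/2$.

A counterclockwise turn around a horizon $v_j$ multiplies the waves $e^{\pm i\omega r_*}$ by $e^{\pm2\pi\omega/F'(v_j)}$, and $F'(v_c)>0>F'(v_h)$. The wave bases at the two horizons are related by an $SU(1,1)$ matrix. Its entries have squared modulus $1/\Gamma$ on the diagonal and $1/\Gamma-1$ off the diagonal. The loop around $[v_c,v_h]$ thus has trace
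$$
\frac2\Gamma\cosh(\alpha_c-\alpha_h)-2\Big(\frac1\Gamma-1\Big)\cosh(\alpha_c+\alpha_h)
=2\cosh\alpha_0-4\Big(\frac1\Gamma-1\Big)\sinh\alpha_h\sinh\alpha_c .\tag{3.3}
$$

The reversed loop encloses the other two singular points, $y_0$ and $\infty$. It has the same trace, because the monodromy has determinant one. Around $y_0$, the monodromy in the basis $(\phi,\bar\phi)$ is $\mathrm{diag}(e^{\alpha_0},e^{-\alpha_0})$. At $y=\infty$ the Frobenius solutions are
$$
\chi=y^{-2}+O(y^{-3}),\qquad 1-\frac\lambda y+\frac{\lambda^2}{2}\chi\ln y+O(y^{-2}),
$$
with single-valued remainders. A positive turn around $\infty$ sends $\ln y$ to $\ln y-2\pi i$. It therefore sends any solution $\psi$ to $\psi-i\pi\lambda^2\psi_\infty\chi$, where $\psi_\infty$ is the value of $\psi$ at $y=\infty$.

The Wronskians $G(\phi\chi_y-\phi_y\chi)=-2\phi_\infty$ and $G(\phi\bar\phi_y-\phi_y\bar\phi)=2i\omega$ give
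$$
\chi=\frac{i}{\omega}\left(\phi_\infty\bar\phi-\bar\phi_\infty\phi\right).
$$
The monodromy at $\infty$ then has diagonal entries $1-S$ and $1+S$, so the trace is $2\cosh\alpha_0-2S\sinh\alpha_0$. We compare this with (3.3) and use $n_h-n_c=\sinh\alpha_0/(2\sinh\alpha_h\sinh\alpha_c)$. The result is the exact spectrum
$$
\frac1\Gamma-1=S\,(n_h-n_c),\qquad N=\frac1{B+S},\qquad B=\frac{1}{n_h-n_c}.\tag{3.4}
$$

### 3.2 Positivity

The half-line problem makes sense for $0<b\le4/27$. Put $\eta=y-y_0$ and $k=G'(y_0)=4\pi/\beta_0$. The number $k=3y_0^2+2y_0$ increases with $b$ and equals $1$ at $b=4/27$.

The function $\eta$ is analytic in $\zeta=e^{-kx}$ near $\zeta=0$, with a positive linear coefficient. It obeys
$$
k\zeta\frac{d\eta}{d\zeta}=G=k\eta+(3y_0+1)\eta^2+\eta^3 .
$$
By induction, all its Taylor coefficients are nonnegative. Since $\eta$ is real analytic for $0<\zeta<1$, Pringsheim's theorem shows that the series converges for $|\zeta|<1$. Hence $V=\sum_{j\ge1}V_j\zeta^j$ with $V_j\ge0$ proportional to $\lambda$.

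By the Frobenius theorem, $m=\sum_{j\ge0}m_j\zeta^j$ converges in the same disc. As a product of two solutions, $m$ satisfies $m_{xxx}+4\omega^2m_x=4Vm_x+2V_xm$. This gives
$$
m_0=1,\qquad m_j=\frac{2}{j\,(k^2j^2+4\omega^2)}\sum_{i<j}(j+i)\,V_{j-i}\,m_i\ \ge0 .\tag{3.5}
$$
Three properties follow.

(a) The function $m(x)$ is convex and decreases to $1$.

(b) The value $m(0)=\sum_jm_j$ increases with $\lambda$ and decreases with $\omega$. By (3.4), $p$ decreases with $\lambda$.

(c) By induction, $m_j\ge m_j|_{\omega=0}\prod_{i\le j}(1+4\omega^2/k^2i^2)^{-1}$. Therefore
$$
m(0)\ge m(0)\big|_{\omega=0}\;\frac{2\pi\omega/k}{\sinh(2\pi\omega/k)} .\tag{3.6}
$$

### 3.3 DE effect on the spectrum

We now bound the change of $S$ with $b$ by its change with $\omega$.

**Variation of the potential.** At fixed $x$ we have $\partial_by=G\int_y^\infty G^{-2}dy$. Thus
$$
\partial_bV=-\lambda H,\qquad H=1-GG'\int_y^\infty\frac{dy}{G^2}.
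$$
The function $H$ tends to $2/5$ as $y\to\infty$, and it is $O(\eta\ln\eta)$ as $y\to y_0$. Its derivative is $dH/dy=(GG')'D$, where $(GG')'>0$ and
$$
D=\frac{G'}{G\,(GG')'}-\int_y^\infty\frac{dy}{G^2},\qquad
\frac{dD}{dy}=-\frac{4y^3+b\,(54y^2+36y+8)}{G\,[(GG')']^2}<0 .
$$
Since $D(\infty)=0$, we get $D>0$. So, as a function of $x$, $H$ decreases from $2/5$ to $0$.

**Variation of $S$.** Introduce the phase $\theta(x)=\omega\int_0^xdx/m$. Then $\phi=\phi(0)\sqrt{m/m(0)}\,e^{i\theta}$, and
$$
\psi_D=\frac{\sqrt{m(0)\,m}}{\omega}\sin\theta
$$
is the solution with $\psi_D(0)=0$ and unit slope at $x=0$.

Let a dot denote $\partial_b$ or $\partial_{\omega^2}$ at fixed $x$. The Wronskian $W=\psi_D\dot\phi_x-\psi_{D,x}\dot\phi$ satisfies
$$
W_x=(V-\omega^2)\dot{}\;\psi_D\phi,\qquad W(0)=-\dot\phi(0),\qquad
2\,\mathrm{Re}\frac{\psi_D\phi}{\phi(0)}\,dx=\frac{m^2\sin2\theta}{\omega^2}\,d\theta .
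$$
The singularity $V=O(x^{-3/2})$ is harmless here, since it gives $\psi_D\dot\phi_x=O(x^{1/2})$.

For $\partial_b$, $W$ vanishes at infinity. For $\partial_{\omega^2}$, we have $\dot\phi\simeq ixe^{i\omega x}/2\omega$ at large $x$, so $2\,\mathrm{Re}[W/\phi(0)]=-\sin^2\theta/\omega^2+o(1)$. Integrating $W_x$ in the two cases, we obtain
$$
-\omega^2\partial_b\ln S=\lambda\int_0^\infty H\,m^2\sin2\theta\,d\theta,\tag{3.7}
$$
$$
\sigma:=-\omega\,\partial_\omega\ln S=1+2\int_0^\infty(m^2-1)\sin2\theta\,d\theta .\tag{3.8}
$$

**Comparison of the two integrals.** We have $d(m^2)/d\theta=2m^2m_x/\omega$. By (a), $m^2$ is therefore a decreasing convex function of $\theta$. The areas
$$
\ell_j=\int_0^{\pi/2}m^2\big|_{\theta+j\pi/2}\,\sin2\theta\,d\theta
$$
thus form a decreasing convex sequence with limit $1$. The alternating series test gives
$$
0\le I(\theta):=\int_0^\theta m^2\sin2\theta\,d\theta\le\ell_0,
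$$
$$
\sigma=1+2\sum_{j\ge0}(-1)^j(\ell_j-1)=\ell_0+\sum_{j\ge0}(-1)^j(\ell_j-\ell_{j+1})\ge\ell_0 .
$$
After an integration by parts, the right side of (3.7) equals $\lambda\int I\,(-dH)$. This lies between $0$ and $2\lambda\sigma/5$. We conclude that
$$
\gamma\,\partial_\omega S\le\omega\,\partial_bS\le0,\qquad\gamma=\frac{2\lambda}{5}.\tag{3.9}
$$

### 3.4 A uniform bound on the spectrum

By (3.9), $S$ is at least its value at $b=4/27$. There $k=1$ and $G=\eta(1+\eta)^2$. At $\omega=0$, the variable $\varrho=\eta/(1+\eta)$ turns the wave equation into
$$
\varrho(1-\varrho)\phi_{\varrho\varrho}+\phi_\varrho=\lambda\phi .
$$
Its regular solution is ${}_2F_1(-\tfrac12+i\mu,-\tfrac12-i\mu;1;\varrho)$, with $\mu=\sqrt{\lambda-1/4}$. Gauss's formula gives the value $\cosh(\pi\mu)/(\pi\lambda)$ at $\varrho=1$. Together with (3.6), this yields, for every $b$,
$$
S\ge\frac{2\cosh^2\pi\mu}{\sinh2\pi\omega}.\tag{3.10}
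$$

### 3.5 Evaporation process

Put $K_j=n_j(1+n_j)=1/(4\sinh^2\alpha_j)$ and $\beta_j'=d\beta_j/db$. Since $\beta_0$ decreases with $b$, (3.1) gives $\beta_c'<\beta_h'$ and $\beta_c>\beta_h$. Therefore
$$
\omega\partial_bB-\gamma\partial_\omega B
=B^2\big[\omega^2(\beta_h'K_h-\beta_c'K_c)-\gamma(\beta_hK_h-\beta_cK_c)\big]
\ge B^2(K_h-K_c)(\omega^2\beta_h'-\gamma\beta_h).
$$
In terms of $z=3v_h-1\in(1,2)$, we have
$$
\beta_h=\frac{12\pi}{z^2-1},\qquad\frac{\beta_h'}{\beta_h}=\frac{18z}{(z^2-1)^2}>0 .\tag{3.11}
$$
Define $\omega_*^2=\gamma\beta_h/\beta_h'$. Using (3.4), (3.9) and $NB=\Gamma$, we find
$$
-\omega\partial_bN+\gamma\partial_\omega N\ \ge\ \beta_h'\,\Gamma^2(K_h-K_c)\,(\omega^2-\omega_*^2).\tag{3.12}
$$
It remains to show that the right side has a positive integral over $\omega$.

Set $X=\beta_h\omega$. The weight in (3.12) can be written as
$$
\Gamma^2(K_h-K_c)=\frac{q\,e^X}{(e^X-1+Z)^2},\qquad
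q=1-\frac{\sinh^2\alpha_h}{\sinh^2\alpha_c},\qquad
Z=S\,\frac{1-e^{-\beta_0\omega}}{1-e^{-\beta_c\omega}} .
$$
The factor $q$ is positive and increases with $\omega$. The function $Z$ decreases with $\omega$, because $m(0)$, $(1-e^{-\beta_0\omega})/\omega$ and $(1-e^{-\beta_c\omega})^{-1}$ all decrease. Replacing $q$ and $Z$ by their values $q_*,Z_*$ at $\omega_*$ therefore lowers the right side of (3.12) at every frequency. The integral of this minorant is $\beta_h'\,q_*\,\beta_h^{-3}\,\mathcal J$, where
$$
\mathcal J=\int_0^\infty\frac{(X^2-X_*^2)\,e^X\,dX}{(e^X-1+Z_*)^2},\qquad X_*=\beta_h\omega_*=4\pi\sqrt{\frac{\lambda}{5z}} .
$$

We first estimate $L=\ln Z_*$. From (3.10) and $\beta_0\ge4\pi$,
$$
Z\ge4\cosh^2(\pi\mu)\,e^{-2\pi\omega}>e^{2\pi(\mu-\omega)} .
$$
From (3.11),
$$
\omega_*+\frac{X_*}{2\pi}=\frac{z^2+5}{3}\sqrt{\frac{\lambda}{5z}}\le3\sqrt{\frac{\lambda}{10}},
$$
because $(z^2+5)/\sqrt z$ is convex and its larger endpoint value is at $z=2$. Hence
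$$
L>X_*-2\pi\delta,\qquad\delta=3\sqrt{\lambda/10}-\sqrt{\lambda-1/4}.
$$
The function $\delta$ decreases with $\lambda$. It vanishes at $\lambda=5/2$, and $\delta(2)=\sqrt{1.8}-\sqrt{1.75}<0.02$. Also $X_*>4\pi/\sqrt5>5.6$, so $L>5$.

For $\lambda\ge5/2$ we have $L>X_*$. For $2\le\lambda\le5/2$ we have $X_*<9$, so $4\pi\delta X_*<2.27$. In both cases
$$
L^2>X_*^2-2.27 .\tag{3.13}
$$

Now substitute $e^X-1=Z_*e^\xi$ in $\mathcal J$. The measure becomes $Z_*^{-1}e^\xi(1+e^\xi)^{-2}d\xi$. Apart from the factor $Z_*^{-1}$, this is the logistic distribution, with mean $0$ and variance $\pi^2/3$. Since $X\ge\max(0,L+\xi)$,
$$
Z_*\mathcal J\ \ge\ L^2+\frac{\pi^2}{3}-\int_{-\infty}^{-L}(L+\xi)^2e^\xi d\xi-X_*^2
=L^2-X_*^2+\frac{\pi^2}{3}-2e^{-L}>1 .
$$
The last step uses (3.13) and $\pi^2/3-2e^{-5}>3.27$.

We integrate (3.12), with its minorant, over $\omega>0$ and $b_1\le b\le b_2$. The term $\partial_\omega N$ contributes nothing, because $N\le\min(\omega/\pi\lambda^2,\,n_h)$ vanishes uniformly at both ends. Thus
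$$
p(\lambda,b_1)-p(\lambda,b_2)\ \ge\ \int_{b_1}^{b_2}\frac{\beta_h'\,q_*}{\beta_h^3\,Z_*}\,db\ >0,\qquad0<b_1<b_2<\frac4{27}.\tag{3.14}
$$

Finally, let $b\to0$, with $r_*=0$ placed at $v=2/3$. The exterior potential $\lambda F$ converges pointwise in $r_*$, and its integral $\lambda(v_h-v_c)$ tends to the Schwarzschild value $\lambda$. Being nonnegative, it converges in $L^1$, so $\Gamma$ converges for each $\omega>0$. Since $N\le(e^{4\pi\omega}-1)^{-1}$, dominated convergence shows that $p$ is continuous at $b=0$. This proves $(\star)$, and hence (I).

The sum over multipoles converges. Indeed, $N\le1/(2\sqrt{BS})$, $B\ge e^{4\pi\omega}-1$ and (3.10) give $p\le1/(4\pi^2\cosh\pi\mu)$. So the total luminosity $P$ is strictly decreasing as well.

## 4 DE effects on charged and rotating black holes

### 4.1 Temperature

Put $\nu=-(3\omega_q+1)\in(0,2]$. For the Kerr–Newman metric with DE of strength $c$ used in [6, 9],
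$$
\Delta=\Delta_0-c\,r^{\nu+2},\qquad\Delta_0=r^2-2Mr+a^2+Q^2,\qquad T=\frac{\Delta'(r_h)}{4\pi(r_h^2+a^2)} .
$$
We assume $a^2+Q^2\le M^2$. The horizon equation is $c=\Delta_0/r^{\nu+2}$. The derivative of its right side is $g/r^{\nu+3}$, where
$$
g(r)=-\nu r^2+2(\nu+1)Mr-(\nu+2)(a^2+Q^2).
$$
This function is concave, with $g(r_+)=2sr_+$ and $g'(r_+)=2(M-\nu s)$. It is positive between $r_+$ and its larger zero $r_N$. So $r_h$ increases from $r_+$ to $r_N$ as $c$ increases from $0$ to its Nariai value $c_N$. Eliminating $c$, we obtain
$$
T=\frac{g(r_h)}{4\pi r_h(r_h^2+a^2)} .\tag{4.1}
$$

For any $T_1\ge0$, the function $g(r)-4\pi T_1r(r^2+a^2)$ is strictly concave for $r>0$. If it vanishes at some point with nonpositive slope, it is negative at all larger $r$. If it vanishes with zero slope, it is negative everywhere else.

It follows that $T$ has at most one critical point in $[r_+,r_N]$, which is then its maximum. It also follows that $T$ is strictly decreasing exactly when its slope at $r_+$ is nonpositive. That slope has the sign of
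$$
(M-\nu s)(r_+^2+a^2)-s\,(3r_+^2+a^2).
$$
Since $\nu+1=-3\omega_q$, we obtain (1.1), which proves (II).

When (1.1) fails and $s>0$, the temperature rises to its maximum and then falls to zero at $c_N$. There is then a unique $c_*\in(0,c_N)$ such that the black hole is hotter than without DE for $0<c<c_*$, and colder for $c>c_*$.

The criterion also applies to mixtures. If several components have exponents $\nu_j\ge\nu$, then $\Delta'(r_h)\le g(r_h)/r_h$, so (4.1) becomes an upper bound. Condition (1.1) for the largest $\omega_q$ therefore guarantees that the mixture cools the black hole.

### 4.2 Reissner–Nordström and Kerr black holes

For $a=0$, condition (1.1) reads
$$
\frac{Q^2}{M^2}\le1-\frac1{(2-3\omega_q)^2}.
$$
For $Q=0$ we use $r_+^2+a^2=2Mr_+$, and it reads
$$
\sqrt{1-\frac{a^2}{M^2}}\ \ge\ \frac{\sqrt{(1-3\omega_q)^2+4}-(1-3\omega_q)}{2}.
$$

Slower evaporation also fails at extremality. Take $a=0$, $Q=M$ and $\omega_q>-1$. Without DE the temperature vanishes, and so does the thermal flux of any neutral massless test field. For small $c>0$, the two horizon temperatures are
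$$
T_h\simeq\frac{\sqrt c\,M^{\nu/2-1}}{2\pi},\qquad T_c\simeq\frac{\nu\,c^{1/\nu}}{4\pi}.
$$
Since $\nu<2$, we have $T_h>T_c$, and the net flux is positive.

## 5 Results and discussions

Result (I) proves, for photons and uncharged static black holes, the slowing proposed in [8, 9]. It needs no weak-DE, WKB or geometrical optics approximation. It covers the cosmological constant and the value $\omega_q=-2/3$ used in the plots of [9]. In the adiabatic approximation, the photon lifetime $\int_0^{M_0}dM/P$ is strictly increasing in each of $c_0,c_1,c_2$.

The result does not hold frequency by frequency. For $b>0$, (3.4) shows that $N$ is linear in $\omega$ at low frequency, whereas $N\propto\omega^{2l+1}$ without DE [2]. DE therefore increases the emission of soft photons. Inequality (3.14) shows that the loss at higher frequencies is always larger.

Result (II) extends the first-order cooling of [9] to every DE strength and gives its exact domain. Two examples are:

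| $\omega_q$ | Reissner–Nordström | Kerr |
|---|---|---|
| $-2/3$ | $Q^2/M^2\le15/16$ | $\lvert a\rvert/M\le0.953\ldots$ |
| $-1$ | $Q^2/M^2\le24/25$ | $\lvert a\rvert/M\le0.971\ldots$ |

The small charges and spins assumed in [9] lie inside this domain. Outside it, weak DE heats the black hole. The reason is that DE separates the nearly coincident inner and outer horizons, which raises the surface gravity.

As in [8, 9], temperatures and rates refer to the time $t$ of the metric, at fixed mass parameter. Other normalizations of time can change the trend [13].

## 6 Conclusion and open questions

We have shown that DE lowers the exact net photon luminosity of a Schwarzschild black hole in every multipole, for the three state parameters in (2.1) and their mixtures. We have also determined exactly which charged and rotating black holes it cools.

The proof of (I) relies on $f/r^2$ being a cubic in $1/r$. It does not cover intermediate values of $\omega_q$, other particle species, or nonzero charge and spin. For charged black holes, section 4.2 shows that any extension must exclude the extremal case when $\omega_q>-1$. It would be interesting to find the threshold for the luminosity and to compare it with (1.1).
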